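\documentclass[12pt,reqno]{amsproc}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\Dif}[1]{\operatorname{Diff}_{#1}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\title[Elliptic curves on good models]{Elliptic curves on good models of
Mori contractions: A short proof}
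\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Prokhorov proved that if a good model of a three-dimensional Mori
contraction has $\delta=1$, then a component of the different with
coefficient $\ge 6/7$ has arithmetic genus zero. We deduce this from the
discrepancy of a single divisor and intersection theory on a rational
surface.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
\label{notation}
Throughout, $f\colon X\to Z\ni o$ is a three-dimensional \emph{Mori
contraction} over $\CC$. This means the following:
\par\medskip\noindent
the threefold $X$ is $\QQ$-factorial and terminal, the morphism $f$ is
projective of relative Picard number one, $f_*\OOO_X=\OOO_Z$, and $-K_X$ is
ample over $Z$.
\par\medskip\noindent
The base $Z$ has positive dimension and is taken to be a small affine
neighborhood of $o$.

A \emph{complement} is a log canonical divisor $K_X+F\sim_\QQ0$ with
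$F\ge0$. Following Shokurov, one calls $f$ \emph{exceptional} if no
complement near $f^{-1}(o)$ has two divisors of discrepancy $-1$. It was
conjectured in \cite{Pr} that a Mori contraction is never exceptional. To
study a hypothetical counterexample, one passes to a \emph{good model}
$(\bar Y,\bar S)$ (see Section~\ref{sect-model}). This is a plt pair,
birational to $X$ over $Z$, for which $(\bar S,\Dif{\bar S})$ is a
projective klt log del Pezzo surface.

\subsection{}
Shokurov \cite{Sh1} sorts these log surfaces by the number
\[
\delta(\bar S,\Dif{\bar S})=\#\{E\mid a(E,\Dif{\bar S})\le-6/7\},
\]
where $E$ runs through all divisors of the function field of $\bar S$,
including the curves on $\bar S$. We give a new proof of the following
theorem of Prokhorov.

\begin{theorem}[{\cite[Th.~1.5]{Pr}}]
\label{main}
Let $(\bar Y,\bar S)$ be a good model of an exceptional Mori contraction,
with $\delta(\bar S,\Dif{\bar S})=1$. If an irreducible curve $C$ has
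coefficient $\ge6/7$ in $\Dif{\bar S}$, then $p_a(C)=0$.
\end{theorem}

The only earlier proof that we know is the one in \cite{Pr}. It follows $C$
through a chain of log flips to a plt blowup of a terminal threefold, and
distinguishes cases according to the type of $f$ and the center of the
blowup. It uses the existence of $1$, $2$, $3$, $4$, or $6$-complements on
surfaces. It also uses a Du Val anticanonical divisor through a terminal
point \cite[6.4]{YPG}, and hence the classification of terminal
singularities.

Our proof needs none of these steps and treats all types of $f$ together.
The discrepancy of one toric divisor over $C$ yields a big \emph{integral}
divisor $N$ on $\bar S$ such that $-(K_{\bar S}+\frac67C+N)$ is
pseudoeffective (Lemma~\ref{threefold}). A computation of intersection
numbers shows that no such $N$ exists if $p_a(C)\ge1$
(Proposition~\ref{surface}).

The surface part has precedents. The idea of comparing the denominator $7$
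with the bound $K^2\le9$ is taken from the proof of \cite[Prop.~2.4]{Pr}.
The use of $\delta=1$ to control the singularities along $C$ goes back to
\cite{Sh1} (cf.\ \cite[Lemma~9.1.8]{Pr-lect}). Bounding $C^2$ by means of
the adjoint divisor $K+C$ is classical (cf.\ \cite{H}). All these steps are
proved below in the form that we need.

Of the good model we use only the three properties in
Proposition~\ref{model}. In that generality $6/7$ cannot be replaced by the
preceding standard coefficient $5/6$:

\begin{example}[cf.\ \cite{L}]
Let $X\subset\PP(3,2,1,1)\times\CC_t$ be the smooth del Pezzo fibration
$x^2+y^3+z^6+tw^6=0$, and let $V\subset\PP(3,2,1,1)$ be the surface
$x^2+y^3+z^6+u^6=0$. Put $\bar Y=(V\times\CC_s)/\ZZ_6$, where the group acts
on $u$ and $s$ with weight $1$. The formulas $w=u/s$, $t=s^6$ identify
$\bar Y$ and $X$ over $t\ne0$. The reduced central fiber of $\bar Y$ is
$\bar S=\PP(3,2,1)$, the pair $(\bar Y,\bar S)$ is plt, and
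$\Dif{\bar S}=\frac56C$ for the elliptic curve $C=\{x^2+y^3+z^6=0\}$.
\end{example}

\section{Preliminary results}
Our terminology is that of \cite{KM}. In discrepancies $a(E,\Delta)$ we
allow $\Delta$ to have negative coefficients.

\begin{definition}[{\cite[Sect.~3]{Sh}, \cite[Ch.~16]{Ut}}]
For a plt pair $(Y,S)$ with $S$ a prime divisor, the \emph{different}
$\Dif S$ is the effective $\QQ$-divisor that appears as the correction term
in adjunction:
\[
(K_Y+S)|_S=K_S+\Dif S.
\]
\end{definition}

\begin{theorem}[{\cite[Prop.~3.9]{Sh}, \cite[16.6, 17.6]{Ut}}]
\label{local}
For such a pair, $S$ is normal and $(S,\Dif S)$ is klt. At a general point
of any prime divisor $\Gamma\subset S$, the pair is analytically of the form
\[
\bigl(\CC^2_{x,y},\{x=0\}\bigr)/\ZZ_m(1,q)\times\CC^{\dim Y-2},
\qquad \gcd(m,q)=1,
\]
where $\Gamma=\{x=y=0\}$. The coefficient of $\Gamma$ in $\Dif S$ is
$1-1/m$. For every integral Weil divisor $L$ on $Y$, the divisor $mL$ is
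Cartier at the generic point of $\Gamma$.
\end{theorem}

\subsection{}
\label{facts}
We also need three standard facts about surfaces.
\begin{enumerate}
\item
A klt surface $S$ is $\QQ$-factorial and has rational singularities. The
minimal resolution $\pi\colon T\to S$ has simple normal crossing exceptional
locus, and $\pi^*K_S-K_T\ge0$ \cite[Ch.~4]{KM}. The fundamental cycle $\Phi$
of a singular point $p$ is an effective integral divisor with support
$\pi^{-1}(p)$ such that $-\Phi$ is $\pi$-nef and $(K_T+\Phi)\cdot\Phi=-2$
\cite{A}.
\item
A smooth projective rational surface $T$ has $K_T^2\le9$. If $-K_T$ is nef
and big, then $T$ is $\FF_0$, $\FF_2$, or the blowup of $\PP^2$ in $9-K_T^2$
points, possibly infinitely near \cite[Sect.~8.1]{D}.
\item
Let $C$ be an irreducible curve on a smooth projective rational surface $T$.
By Riemann--Roch, $h^0(K_T+C)\ge p_a(C)$. If $C$ is big, then $C^2>0$; and
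if $C^2>0$, then $C$ is nef and $P\cdot C>0$ for every big $P$. (Write a big
class as ample plus effective.)
\end{enumerate}

Here is the two-dimensional half of the proof of Theorem~\ref{main}.

\begin{proposition}
\label{surface}
Let $C$ be an irreducible curve on a projective rational klt surface $S$.
Suppose that $a(\Gamma,\frac67C)>-6/7$ for every exceptional curve $\Gamma$
of the minimal resolution of $S$. If $-(K_S+\frac67C+N)$ is pseudoeffective
for some big integral Weil divisor $N$, then $p_a(C)=0$.
\end{proposition}

\begin{lemma}
\label{smooth}
Let $C$ be an irreducible curve with $p_a(C)\ge1$ and $C^2>0$ on a smooth
projective rational surface $T$. Then every big integral divisor $P$
satisfies
\[
\bigl(K_T+\tfrac67(C+P)\bigr)\cdot C\ge0.
\]
\end{lemma}
\begin{proof}
Contracting a $(-1)$-curve disjoint from $C$ and pushing $P$ forward changes
neither the hypotheses nor the left-hand side. So we may assume that there
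are no such curves. Then $D:=K_T+C$ is nef. Indeed, $|D|$ is nonempty by
\ref{facts}(iii) and $D\cdot C=2p_a(C)-2\ge0$. Hence an irreducible curve
$\Gamma$ with $D\cdot\Gamma<0$ would have $\Gamma^2<0$ and
$K_T\cdot\Gamma<-C\cdot\Gamma\le0$, and would be a $(-1)$-curve disjoint
from $C$.

Suppose the inequality fails, that is, $C^2>7D\cdot C+6P\cdot C$. Since
$D^2\ge0$,
\[
9\ge K_T^2=(D-C)^2\ge C^2-2D\cdot C>5D\cdot C+6P\cdot C.
\]
Here $D\cdot C\ge0$ and $P\cdot C\ge1$ are integers. Therefore
\[
D\cdot C=0,\qquad P\cdot C=1,\qquad K_T^2\ge7.
\]
By the Hodge index theorem $D\equiv0$. So $-K_T\equiv C$ is nef and big, and
$-K_T\cdot P=1$. The last equality rules out $\FF_0$ and $\FF_2$, whose
canonical classes are divisible by $2$. Thus $T$ is the blowup of $\PP^2$ in
at most two points. Then $-K_T\sim\ell+Q$, where $\ell$ and $Q$ are the
proper transforms of a general line and of a smooth conic through these
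points. Both curves have positive self-intersection, so
$-K_T\cdot P=\ell\cdot P+Q\cdot P\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{surface}}]
Let $\pi\colon T\to S$ be the minimal resolution and $\tilde C\subset T$ the
proper transform of $C$. Define effective exceptional divisors $B_0$ and $B$
by $\pi^*K_S=K_T+B_0$ and $\pi^*(K_S+C)=K_T+\tilde C+B$. Then
\begin{equation}
\label{eq-pull}
\pi^*\bigl(K_S+\tfrac67C\bigr)=K_T+\tfrac67(\tilde C+B)+\tfrac17B_0.
\end{equation}
By the hypothesis on discrepancies, all coefficients of $B$ are $<1$.

Let $p\in C$ be a singular point of $S$, with fundamental cycle $\Phi$.
Every component of $\pi^{-1}(p)$ has positive coefficient in $\Phi-B$. Since
$-\Phi$ is $\pi$-nef and $\Phi^2<0$, we get $(\Phi-B)\cdot\Phi<0$. Hence
\[
\tilde C\cdot\Phi=-(K_T+B)\cdot\Phi<-(K_T+\Phi)\cdot\Phi=2.
\]
So $\tilde C$ meets $\pi^{-1}(p)$ at one point only, which lies on a single
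component $\Gamma_p$, and the intersection is transversal. Thus $\pi$ is a
log resolution of $(S,C)$ near $p$, and $(S,C)$ is plt at $p$. Apply
Theorem~\ref{local} to this pair, whose different near $p$ is
$B|_{\tilde C}$. We find that $C$ is smooth at $p$, that $\Gamma_p$ has
coefficient $1-1/r$ in $B$ for some integer $r$, and that $rN$ is Cartier
at $p$.

It follows that $\tilde C\simeq C$. Moreover, $P:=\up{\pi^*N}$ is a big
integral divisor, $P-\pi^*N$ is exceptional, and its coefficient at
$\Gamma_p$ is at most $1-1/r$. The $\Gamma_p$ are the only exceptional
curves that meet $\tilde C$, so
\begin{equation}
\label{eq-round}
P\cdot\tilde C\le(B+\pi^*N)\cdot\tilde C.
\end{equation}

Now suppose $p_a(C)\ge1$. By hypothesis $-K_S$ is big, hence so is
$-K_T=B_0-\pi^*K_S$. As $|K_T+\tilde C|$ is nonempty, $\tilde C$ is big too.
By \ref{facts}(iii), $\tilde C^2>0$, the curve $\tilde C$ is nef, and
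$\pi^*N\cdot\tilde C>0$. From \eqref{eq-pull} and \eqref{eq-round} we obtain
\begin{align*}
0&\ge\pi^*\bigl(K_S+\tfrac67C+N\bigr)\cdot\tilde C\\
&=\bigl(K_T+\tfrac67(\tilde C+B+\pi^*N)\bigr)\cdot\tilde C
+\tfrac17(B_0+\pi^*N)\cdot\tilde C\\
&>\bigl(K_T+\tfrac67(\tilde C+P)\bigr)\cdot\tilde C.
\end{align*}
This is impossible by Lemma~\ref{smooth}.
\end{proof}

\section{Construction of a good model}
\label{sect-model}
This section only fixes the meaning of the pair $(\bar Y,\bar S)$ in
Theorem~\ref{main}, following \cite[Sect.~3]{Pr} (see also \cite{PSh}). Let
$f$ be exceptional. One starts from a non-klt complement $K_X+F$ and its
unique divisor $S$ of discrepancy $-1$.

\subsection{}
If $S$ is not a divisor on $X$, one takes a $\QQ$-factorial projective
modification $g\colon Y\to X$ whose only exceptional divisor is $S$, and
writes $g^*(K_X+F)=K_Y+S+A$. The variety $\bar Y$ is obtained from $Y$ by the
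flips and divisorial contractions of a $(K_Y+S+(1+\ep)A)$-Minimal Model
Program over $Z$, where $0<\ep\ll1$.

\subsection{}
If $S$ is a divisor on $X$, then $\bar Y$ is either $X$ or its flip.
\par\medskip
In both cases $\bar S$ is the proper transform of $S$. The setting of
Theorem~\ref{main} is that $(\bar Y,\bar S)$ is plt, $\bar S$ lies over $o$,
and $-(K_{\bar S}+\Dif{\bar S})$ is nef and big. We keep only the following.

\begin{proposition}
\label{model}
A good model has these properties:
\begin{enumerate}
\item
$\bar Y$ is $\QQ$-factorial, projective over $Z$ and birational to $X$ over
$Z$, and every prime divisor of $\bar Y$ other than $\bar S$ is also a
divisor on $X$;
\item
$(\bar Y,\bar S)$ is plt and $\bar S$ is mapped to $o$;
\item
$\bar S$ is a rational surface.
\end{enumerate}
\end{proposition}
\begin{proof}
Flips and divisorial contractions preserve $\QQ$-factoriality and extract no
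divisors, which gives (i). Property (ii) is part of the setting. By
Kawamata--Viehweg vanishing, $H^1(\OOO_{\bar S})=0$. By \ref{facts}(i), the
minimal resolution of $\bar S$ then has irregularity zero and big
anticanonical class. So (iii) follows from Castelnuovo's criterion.
\end{proof}

\section{Proof of Theorem~\ref{main}}
The intermediate model is no longer needed, so from now on we write $(Y,S)$
for $(\bar Y,\bar S)$.

\begin{lemma}
\label{threefold}
Let $C$ be a component of $\Dif S$ with coefficient $\alpha=1-1/m>0$. Then
there is a big integral Weil divisor $N$ on $S$ such that
$-(K_S+\alpha C+N)$ is pseudoeffective.
\end{lemma}

\subsection{}
The theorem follows at once from this lemma. The surface $S$ is projective,
rational and klt. Since $\alpha\ge6/7$, the divisor $-(K_S+\frac67C+N)$ is
pseudoeffective. Since $\delta=1$ and $C$ is already counted in $\delta$,
every exceptional curve $\Gamma$ over $S$ satisfies
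\[
a(\Gamma,\tfrac67C)\ge a(\Gamma,\Dif S)>-6/7.
\]
Hence $p_a(C)=0$ by Proposition~\ref{surface}.

\begin{proof}[Proof of Lemma~{\rm\ref{threefold}}]
Take a nonzero regular function on $Z$ that vanishes at $o$. Its divisor on
$Y$ is $\mu S+R$, where $\mu>0$, $R\ge0$ and $S\not\subset\Supp R$. Therefore
\begin{equation}
\label{eq-conormal}
-S|_S\equiv\tfrac1\mu R|_S\quad\text{is pseudoeffective.}
\end{equation}

By Theorem~\ref{local}, at a general point of $C$ we have
\[
(Y,S)\simeq\bigl(\CC^3_{x,y,z},\{x=0\}\bigr)/\ZZ_m(1,q,0),\qquad 0<q<m.
\]
Put $j:=m-1-q\ge0$. The form $x^j\,dx\wedge dy\wedge dz$ is invariant, so
$K_Y-jS$ is Cartier at the generic point of $C$. The minimal resolution of
$Y$ over the generic point of $C$ has an exceptional divisor $E$ given in
this chart by the weights $\frac1m(1,q,0)$. For any $d\in\QQ$ its
discrepancy is
\begin{equation}
\label{eq-toric}
a(E,Y,-dS)=\frac{1+q+d}{m}-1=\frac{d-j}{m}.
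\end{equation}

We claim that $(jS-K_Y)|_S$ is big. Take an effective ample divisor $G$ on
$Y$ with $S\not\subset\Supp G$, and let $G_X$ be its proper transform on
$X$. For small rational $\ep>0$ the divisor $-(K_X+\ep G_X)$ is ample, and
\[
a(E,X,\ep G_X)\ge0.
\]
Indeed, if $E$ is exceptional over $X$, then $a(E,X,0)>0$ because $X$ is
terminal. Otherwise $E$ is a divisor on $X$ which is not a component of
$G_X$, and its discrepancy is $0$. Choose an effective
$M'\sim_\QQ-(K_X+\ep G_X)$ whose support does not contain the center of $E$,
and put $M:=\ep G_X+M'$. Then $a(E,X,M)\ge0$ and $K_X+M\sim_\QQ0$.

Thus for some $n>0$ there is a rational $n$-canonical form $\omega$ whose
divisor on $X$ is $-nM$. Write its divisor on $Y$ as $-n(M_Y-dS)$, where
$d\in\QQ$ and $S\not\subset\Supp M_Y$. By Proposition~\ref{model}(i),
$M_Y\ge\ep G$. For both pairs $(X,M)$ and $(Y,M_Y-dS)$, the discrepancy of
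$E$ equals $\frac1n\ord_E\omega$. Hence
\[
0\le a(E,X,M)=a(E,Y,M_Y-dS)\le a(E,Y,-dS),
\]
and \eqref{eq-toric} gives $d\ge j$. Now
\[
(jS-K_Y)|_S\equiv M_Y|_S+(d-j)(-S|_S).
\]
The first summand is big because $M_Y\ge\ep G$, and the second is
pseudoeffective by \eqref{eq-conormal}. This proves the claim.

Finally, choose an integral Weil divisor $L\sim jS-K_Y$, not necessarily
effective, with $S\not\subset\Supp L$. Put
\[
N:=\up{L|_S}.
\]
By the claim, $N$ is big. The coefficient of $C$ in $L|_S$ is an integer,
since $L$ is Cartier at the generic point of $C$. If any other curve has
coefficient $1-1/m'$ in $\Dif S$, where $m'\ge1$, then its coefficient in
$L|_S$ lies in $\frac1{m'}\ZZ$ by Theorem~\ref{local}. Rounding up raises it
by at most $1-1/m'$. Consequently $N\le L|_S+\Dif S-\alpha C$, and
\[
-(K_S+\alpha C+N)\ge-(K_S+\Dif S+L|_S)\equiv(j+1)(-S|_S).
\]
The right-hand side is pseudoeffective by \eqref{eq-conormal}. The lemma,
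and with it Theorem~\ref{main}, is proved.
\end{proof}

\subsubsection*{Concluding Remark}
Exceptionality of $f$ and the equality $\rho(X/Z)=1$ serve only to construct
the good model. The conclusion of Theorem~\ref{main} holds without them for
every pair with properties (i)--(iii) of Proposition~\ref{model}. The
condition $\delta=1$ can be weakened as well: it is enough that
$a(\Gamma,\frac67C)>-6/7$ for the exceptional curves $\Gamma$ of the minimal
resolution of $\bar S$.

\end{document}
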